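\documentclass[twoside]{article}

\usepackage[margin=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,latexsym}

\newcommand{\ap}{{\operatorname{AP}}}
\newcommand{\wap}{{\operatorname{WAP}}}
\newcommand{\aone}{\mathbin{\Box}}
\newcommand{\proten}{{\widehat{\otimes}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\large
\title{Multiplying weakly almost periodic functionals on the measure algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mc A$ be the measure algebra of a locally compact group or, more generally, the
predual of a commutative Hopf von Neumann algebra. A theorem of Daws says that the weakly
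almost periodic functionals on $\mc A$ form a C$^*$-algebra, and that the Arens product
makes its character space into a compact semitopological semigroup. We give a short proof.
Both assertions come from one observation: a translate of a product of two functionals is
a limit of averages of products of their translates. The tools are orthogonal projections
in $L^2$ and the textbook theorems of Eberlein--\v{S}mulian and Krein.
\end{abstract}

\section{Introduction}

In \cite{daws1}, Daws proved that $\wap(M(G))$, the space of weakly almost periodic
functionals on the measure algebra of a locally compact group $G$, is closed under the
multiplication of $M(G)^*=C_0(G)^{**}$. It therefore equals $C(K_\wap)$ for a compact
space $K_\wap$. In \cite[Theorems~4.3 and~4.4]{daws2} he gave a second proof, and showed
that the Arens product turns $K_\wap$ into a \emph{semitopological} semigroup, meaning
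that multiplication is continuous in each variable. Both papers treat all commutative
Hopf von Neumann algebras.

The proof in \cite{daws1} forms tensor products of corepresentations on reflexive Banach
spaces. The proof in \cite{daws2}, whose idea is credited there to a referee, constructs
an isometric $*$-homomorphism from an algebra of separately continuous functions into a
von Neumann tensor product. This rests on Grothendieck's theorem about pointwise
compactness \cite{groth}, Glicksberg's Fubini theorem \cite{glick}, and Johnson's theorem
that separately continuous functions are measurable \cite{johnson}. Recently Faal,
Khosravi and Ebrahimi Vishki \cite{fkv}, in work related to \cite{daws3}, gave a third
proof of the C$^*$-algebra property. For any Hopf von Neumann algebra, they define a space
by norm convergence of rows and columns of slices in the universal representation. They
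show that it is a C$^*$-algebra on which a lift of the coproduct is multiplicative, and
then that in the commutative case it contains every weakly almost periodic functional.

For functions on a group the matter is much easier, because the translate of a product is
the product of the translates. In this paper we show that the classical argument works in
general, once this identity is replaced by
\[ (FH)\cdot a = \lim_\pi \sum_{A\in\pi} a(A)\,(F\cdot a_A)(H\cdot a_A). \]
Here $a$ is a probability measure, $\pi$ runs through finite partitions, and $a_A$ is $a$
conditioned on the cell $A$. The limit always exists in the weak$^*$-topology. If $F$ and
$H$ are weakly almost periodic, then the sums lie in a weakly compact set which does not
depend on $a$, so $FH$ is weakly almost periodic. For the same reason the limit is a weak
limit. We may therefore apply a character to it, and this gives the semigroup.

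The proof needs no representation theory and none of the three theorems used in
\cite{daws2}. Its two lemmas are classical in substance. The first combines Krein's
theorem with the usual argument, going back to Eberlein \cite{eberlein}, for multiplying
weakly almost periodic functions. The second uses the averages over partitions that are
familiar from the Dunford--Pettis--Phillips theory of operators on $L^1$, see
\cite[Chapters~III and~V]{du}, although no result of that theory is required. What we
believe to be new is their use, through the formula above, to prove Daws's theorem.

Section~\ref{sec:hopf} fixes notation, and Section~\ref{sec:wap} contains the proof. In
the final section we specialise to $M(G)$ and add some complements on which the proof
does not depend.

\section{Commutative Hopf von Neumann algebras}\label{sec:hopf}

We follow the notation of \cite{daws2}. Write a commutative von Neumann algebra as
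$L^\infty(X)$, where $X$ is a disjoint union of finite measure spaces. Its von Neumann
tensor square is $L^\infty(X\times X)$, where $X\times X$ is the disjoint union of the
products of these spaces. We also write $L^\infty(X)=C(K)$ with $K$ compact, and let
$\mu_a\in M(K)$ be the measure defined by $a\in L^1(X)$. Call $a$ a \emph{state} if
$a\geq0$ and $\|a\|=1$; we regard states as probability measures on $X$. Every element of
the unit ball of $L^1(X)$ is a linear combination of four states, with coefficients of
modulus at most one. For $u\in L^\infty(X\times X)$, the slice
$(a\otimes\id)u\in L^\infty(X)$ is given by $\ip{(a\otimes\id)u}{b}=\ip{u}{a\otimes b}$.

Throughout, $(L^\infty(X),\Delta)$ is a \emph{commutative Hopf von Neumann algebra}: the
map $\Delta:L^\infty(X)\rightarrow L^\infty(X\times X)$ is a normal unital
$*$-homomorphism with $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$. Then
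$\mc A=L^1(X)$ is a Banach algebra, and $\mc A^*=L^\infty(X)$ is an $\mc A$-bimodule, with
\[ \ip{F}{ab}=\ip{F\cdot a}{b}=\ip{b\cdot F}{a}=\ip{\Delta(F)}{a\otimes b}
\qquad (F\in\mc A^*,\ a,b\in\mc A). \]
In particular $F\cdot a=(a\otimes\id)\Delta(F)$.

The rest of this section is standard, and holds for any Banach algebra. The space
$\wap(\mc A)$ consists of those $F$ for which $a\mapsto F\cdot a$ is a weakly compact
operator, or equivalently, by Gantmacher's theorem, for which $a\mapsto a\cdot F$ is. It
is a closed submodule of $\mc A^*$. Since the weak$^*$-topology is Hausdorff and coarser
than the weak topology, we have the following principle.
\begin{itemize}
\item[(W)] If a net in a weakly compact set $C\subseteq\mc A^*$ converges weak$^*$, then
its limit lies in $C$, and the net converges weakly.
\end{itemize}

For $F\in\wap(\mc A)$ and $\mu,\nu\in\wap(\mc A)^*$, define $F\cdot\mu$ and $\nu\cdot F$
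in $\mc A^*$ by
\[ \ip{F\cdot\mu}{a}=\ip{\mu}{a\cdot F},\qquad \ip{\nu\cdot F}{a}=\ip{\nu}{F\cdot a}
\qquad(a\in\mc A). \]
Choose a bounded net $(a_\alpha)$ in $\mc A$ which converges weak$^*$ in $\mc A^{**}$ to
an extension of $\mu$. Then $F\cdot a_\alpha\rightarrow F\cdot\mu$ weak$^*$, and so weakly
by (W). Thus $F\cdot\mu\in\wap(\mc A)$, and symmetrically $\nu\cdot F\in\wap(\mc A)$.
Taking the limit in $\ip{\nu\cdot F}{a_\alpha}=\ip{\nu}{F\cdot a_\alpha}$, we may define
\begin{equation}\label{eq:arens}
\ip{\mu\aone\nu}{F} := \ip{\mu}{\nu\cdot F}=\ip{\nu}{F\cdot\mu}.
\end{equation}
These two expressions are the definitions of the two Arens products, see
\cite[Theorem~2.6.15]{dales}. So $\aone$ is the associative product which both of them
induce on $\wap(\mc A)^*$, and the natural map $\mc A\rightarrow\wap(\mc A)^*$ is a
homomorphism. By (\ref{eq:arens}), $\aone$ is separately weak$^*$-continuous.

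\section{Weakly almost periodic functionals}\label{sec:wap}

We use two facts about a subset $Z$ of a Banach space
\cite[Theorems~V.6.1 and~V.6.4]{ds}. The \emph{Eberlein--\v{S}mulian theorem} says that
$Z$ is relatively weakly compact if and only if every sequence in $Z$ has a weakly
convergent subsequence. \emph{Krein's theorem} says that the closed convex hull of such a
set is weakly compact.

\subsection{Averages of products}

\begin{lemma}\label{lem:compact}
Let $V,W\subseteq C(K)$ be weakly compact. Then the closed convex hull of
$VW=\{vw : v\in V,\ w\in W\}$ is weakly compact.
\end{lemma}
\begin{proof}
Given sequences $(v_n)$ in $V$ and $(w_n)$ in $W$, pass to a subsequence along which
$v_n\rightarrow v$ and $w_n\rightarrow w$ weakly. Then $v_nw_n\rightarrow vw$ boundedly
and pointwise on $K$, and hence weakly, by dominated convergence. So $VW$ is relatively
weakly compact, and Krein's theorem applies.
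\end{proof}

Let $\pi$ run through the finite measurable partitions of $X$, directed by refinement.
For a state $a$ and a measurable set $A$ with $a(A)=\int_A a>0$, let $a_A$ be the state
$\chi_A a/a(A)$. In sums over $A\in\pi$, we omit the cells with $a(A)=0$.

\begin{lemma}\label{lem:average}
Let $a\in L^1(X)$ be a state, and let $u,v\in L^\infty(X\times X)$. Then, in the
weak$^*$-topology of $L^\infty(X)$,
\[ (a\otimes\id)(uv)=\lim_\pi\sum_{A\in\pi}a(A)\,
\big((a_A\otimes\id)u\big)\big((a_A\otimes\id)v\big). \]
In particular, $\ip{xy}{a}=\lim_\pi\sum_{A\in\pi}a(A)\ip{x}{a_A}\ip{y}{a_A}$ for
$x,y\in L^\infty(X)$.
\end{lemma}
\begin{proof}
It suffices to test against a state $b$. In $L^2(X\times X,a\otimes b)$, let $E_\pi$ be
the orthogonal projection onto the functions of the form $\sum_{A\in\pi}\chi_A\otimes h_A$
with $h_A\in L^2(X,b)$. Then
\[ E_\pi u=\sum_{A\in\pi}\chi_A\otimes(a_A\otimes\id)u, \]
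because this sum and $u$ have the same integral against each $\chi_A\otimes h$. The ranges
of the $E_\pi$ increase with $\pi$. Their union contains the indicator of every measurable
rectangle, and so is dense. Hence $E_\pi u\rightarrow u$ and $E_\pi v\rightarrow v$ in
$L^2$, which gives
\[ \sum_{A\in\pi}a(A)\,\big\langle\big((a_A\otimes\id)u\big)\big((a_A\otimes\id)v\big),
b\big\rangle
=\int (E_\pi u)(E_\pi v)\ d(a\otimes b)\ \longrightarrow\ \ip{uv}{a\otimes b}. \]
For the last claim, take $u=x\otimes1$ and $v=y\otimes1$.
\end{proof}

\subsection{Application to WAP functionals}

\begin{theorem}\label{thm:algebra}
For any commutative Hopf von Neumann algebra $(L^\infty(X),\Delta)$, the space
$\wap(L^1(X))$ is a unital C$^*$-subalgebra of $L^\infty(X)$. Moreover, for
$F,H\in\wap(L^1(X))$ and any state $a$,
\begin{equation}\label{eq:product}
(FH)\cdot a=\lim_\pi\sum_{A\in\pi}a(A)\,(F\cdot a_A)(H\cdot a_A)
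\qquad\text{in the weak topology.}
\end{equation}
\end{theorem}
\begin{proof}
Let $V$ and $W$ be the weak closures of $\{F\cdot b:\|b\|\leq1\}$ and
$\{H\cdot b:\|b\|\leq1\}$. The closed convex hull $C$ of $VW$ is weakly compact by
Lemma~\ref{lem:compact}, and it contains the sums in (\ref{eq:product}). As
$\Delta(F)\Delta(H)=\Delta(FH)$, Lemma~\ref{lem:average} shows that these sums converge
weak$^*$ to $(FH)\cdot a$. By (W), they converge weakly, and $(FH)\cdot a\in C$. Since $C$
does not depend on the state $a$, we conclude that $FH\in\wap(L^1(X))$.

For states $a$ we also have $1\cdot a=1$ and $F^*\cdot a=(F\cdot a)^*$, and the involution
is weakly continuous. So the closed subalgebra $\wap(L^1(X))$ is unital and self-adjoint.
\end{proof}

Thus $\wap(L^1(X))=C(K_\wap)$ and $\wap(L^1(X))^*=M(K_\wap)$, where $K_\wap$ is the
character space. Let $j:K\rightarrow K_\wap$ be the continuous map given by restricting
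characters. For a compact space $L$, let $SC(L\times L)$ be the C$^*$-algebra of bounded,
separately continuous functions on $L\times L$.

\begin{theorem}\label{thm:semigroup}
For any commutative Hopf von Neumann algebra $(L^\infty(X),\Delta)$, the following hold.
\begin{enumerate}
\item\label{part:one} For $s,t\in K_\wap$ there is a point $st\in K_\wap$ with
$\delta_s\aone\delta_t=\delta_{st}$. With this product, $K_\wap$ is a compact
semitopological semigroup.
\item\label{part:two} The formula $\Delta_\wap(F)(s,t)=F(st)$ defines a $*$-homomorphism
$\Delta_\wap:C(K_\wap)\rightarrow SC(K_\wap\times K_\wap)$. Its adjoint
$M(K_\wap)\proten M(K_\wap)\rightarrow M(K_\wap)$ is the Arens product. That is, for
$F\in C(K_\wap)$ and $\mu,\nu\in M(K_\wap)$,
\[ \ip{\mu\aone\nu}{F}=\int\!\!\int F(st)\ d\nu(t)\,d\mu(s)
=\int\!\!\int F(st)\ d\mu(s)\,d\nu(t), \]
where the inner integrals are continuous functions of the outer variable.
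\item\label{part:three} The map $\Delta_\wap$ is induced by $\Delta$. That is, for
$F\in\wap(L^1(X))$, the function $f(k,l)=\Delta_\wap(F)(j(k),j(l))$ belongs to
$SC(K\times K)$, and
\begin{equation}\label{eq:kernel}
\ip{\Delta(F)}{a\otimes b}=\int_K\int_K f(k,l)\ d\mu_b(l)\,d\mu_a(k)
\qquad(a,b\in L^1(X)).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F,H\in\wap(L^1(X))$, let $t\in K_\wap$, and let $a$ be a state. Apply the character
$\delta_t$ to (\ref{eq:product}), and then use the last claim of Lemma~\ref{lem:average}:
\[ \ip{\delta_t\cdot(FH)}{a}
=\lim_\pi\sum_{A\in\pi}a(A)\ip{\delta_t\cdot F}{a_A}\ip{\delta_t\cdot H}{a_A}
=\ip{(\delta_t\cdot F)(\delta_t\cdot H)}{a}. \]
Also $\delta_t\cdot1=1$, so $F\mapsto\delta_t\cdot F$ is a unital endomorphism of
$C(K_\wap)$. By (\ref{eq:arens}), its composition with $\delta_s$ is
$\delta_s\aone\delta_t$, which is therefore a character. Associativity and separate
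continuity are inherited from $\aone$. This proves (\ref{part:one}).

It follows at once that $\Delta_\wap$ is a $*$-homomorphism into
$SC(K_\wap\times K_\wap)$. By (\ref{eq:arens}) we have $(F\cdot\delta_s)(t)=F(st)$, and so
\[ \int F(st)\ d\nu(t)=\ip{\nu}{F\cdot\delta_s}=(\nu\cdot F)(s). \]
This is continuous in $s$, and its integral against $\mu$ is $\ip{\mu\aone\nu}{F}$. The
other order of integration is symmetric, which proves (\ref{part:two}).

Finally, $f$ is separately continuous because $j$ is continuous. Let $\mu$ and $\nu$ be
the images of $\mu_a$ and $\mu_b$ under $j$; these are the restrictions of $a$ and $b$ to
$\wap(L^1(X))$. Then $\ip{\mu\aone\nu}{F}=\ip{F}{ab}=\ip{\Delta(F)}{a\otimes b}$, so
(\ref{part:two}) gives (\ref{eq:kernel}).
\end{proof}

In the notation of \cite{daws2}, equation (\ref{eq:kernel}) reads
$\Delta(F)=\theta_{sc}(f)$. We have thus obtained every assertion of
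\cite[Theorems~4.3 and~4.4]{daws2}, with the same map $\Delta_\wap$, and with no
countability assumption on $X$.

\section{The measure algebra, and some complements}

Let $G$ be a locally compact group. Convolution on $M(G)$ is the pre-adjoint of a
coproduct which makes $C_0(G)^{**}$ a commutative Hopf von Neumann algebra
\cite[Section~2.1]{daws1}. The point masses of $G$ are characters of $C_0(G)^{**}$, and
$M(G)\rightarrow\wap(M(G))^*$ is a homomorphism. So the two theorems specialise as follows.

\begin{corollary}
The space $\wap(M(G))$ is a unital C$^*$-subalgebra of $M(G)^*$. Its character space
$K_\wap$ is a compact semitopological semigroup for the Arens product, and the natural map
$G\rightarrow K_\wap$ is a homomorphism. The Arens product on $\wap(M(G))^*=M(K_\wap)$ is
convolution over this semigroup.
\end{corollary}

If $a$ is a point mass of $G$, then each sum in (\ref{eq:product}) has one term, and we
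recover the classical identity $(FH)\cdot a=(F\cdot a)(H\cdot a)$. For the remaining
remarks we return to a general $(L^\infty(X),\Delta)$.

\subsection{Almost periodic case}

Let $\ap(L^1(X))$ consist of those $F$ for which $a\mapsto F\cdot a$ is compact. Principle
(W) also holds for the norm topology. So does Lemma~\ref{lem:compact}, because
multiplication is norm continuous and the closed convex hull of a norm compact set is norm
compact. The same proofs then show that $\ap(L^1(X))=C(K_\ap)$ for a compact semigroup
$K_\ap$. For $F\in\ap(L^1(X))$, the weak$^*$-continuous map $t\mapsto\delta_t\cdot F$ takes
values in a norm compact set, and so is norm continuous. Hence
$F(st)=(\delta_t\cdot F)(s)$ is jointly continuous in $(s,t)$, and $K_\ap$ is a topological
semigroup. This is \cite[Theorem~3.1]{daws2}.

\subsection{The use of Krein's theorem}

Little is delegated to Krein's theorem: its usual proof, specialised to
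Lemma~\ref{lem:compact}, takes a few lines. A sequence $(h_n)$ in the convex hull of $VW$
involves countably many members of $V$ and $W$. These generate a unital C$^*$-subalgebra
$C(L)$ with $L$ metrisable. With the weak topology on each factor, the space
$Z=(V\cap C(L))\times(W\cap C(L))$ is compact. It is metrisable, since countably many
point evaluations separate $C(L)$. There are finitely supported probability measures
$\lambda_n$ on $Z$ with
\[ h_n(k)=\int_Z v(k)w(k)\ d\lambda_n(v,w)\qquad(k\in L). \]
Along a subsequence, $\lambda_n\rightarrow\lambda$ weak$^*$, and so $h_n$ converges
pointwise to $h(k)=\int_Z v(k)w(k)\,d\lambda(v,w)$. Dominated convergence shows first that
$h$ is continuous, and then that $h_n\rightarrow h$ weakly. The Eberlein--\v{S}mulian
theorem now gives the lemma.

\subsection{Separately continuous kernels}

The proof in \cite{daws2} passes through the converse of
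Theorem~\ref{thm:semigroup}(\ref{part:three}), which is part of
\cite[Proposition~4.2]{daws2}. We did not need it, but we include it to complete the
characterisation; the argument is essentially the one given there. Here we do use
Grothendieck's theorem \cite{groth}: a bounded, pointwise compact subset of $C(K)$ is
weakly compact, so that the two topologies agree on it.

\begin{proposition}
An element $F\in L^\infty(X)$ is weakly almost periodic if and only if
(\ref{eq:kernel}) holds for some $f\in SC(K\times K)$. In this case $f$ is unique.
\end{proposition}
\begin{proof}
Necessity was shown above. Let $f\in SC(K\times K)$. By Grothendieck's theorem,
$k\mapsto f(k,\cdot)$ is weakly continuous, so $(T\nu)(k)=\int_K f(k,l)\,d\nu(l)$ defines
a bounded operator $T:M(K)\rightarrow C(K)$. This is weak$^*$-to-pointwise continuous. By
the same theorem, $T$ is weakly compact, and weak$^*$-to-weakly continuous on the unit
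ball. Now (\ref{eq:kernel}) says that $b\cdot F=T\mu_b$, so $F\in\wap(L^1(X))$. The
measures $\mu_b$ with $\|b\|\leq1$ are weak$^*$-dense in the unit ball of $M(K)$. Hence
$F$ determines $T$, and with it $f(k,l)=(T\delta_l)(k)$.
\end{proof}

\end{document}
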